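\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf On the size of contractible sets in a triconnected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\q#1.{{\bf #1.}}
\renewcommand*{\proofname}{\bf Proof}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}

\begin{document}
\maketitle

\section*{Introduction}

It is a classical fact that the vertex set of a biconnected graph can be
divided into two connected sets of any prescribed sizes. For a triconnected
graph $G$ one may ask for more. A set $W\subset V(G)$ is called
{\it contractible} if it is connected and the graph $G-W$ is biconnected.

In 1961 W.\,T.\,Tutte~\cite{T} proved that every triconnected graph other than
$K_4$ has a contractible set of two vertices. In 1994 W.\,McCuaig and
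K.\,Ota~\cite{MO} found contractible sets of three vertices in all large
triconnected graphs. They conjectured that, for every $m$, each sufficiently
large triconnected graph has a contractible set of exactly $m$ vertices.

The conjecture was confirmed for $m=4$ by M.\,Kriesell~\cite{Kr} and for $m=5$
by N.\,Yu.\,Vlasova~\cite{V}. N.\,Karol~\cite{Kar} proved it for graphs of
minimum degree at least $\lfloor (2m+1)/3\rfloor+2$. For arbitrary $m$ and an
arbitrary triconnected graph, the strongest result known to us is the theorem
of D.\,V.\,Karpov~\cite{K}: if $m\ge5$ and $G$ has at least $2m+1$ vertices,
then $G$ has a contractible set $W$ with
$$m\le |W|\le 2m-4.$$

The difficulty is that the size of a contractible set cannot always be changed
by a small amount. To enlarge such a set one may have to add a long path all at
once. Passing to subsets does not remove the factor~$2$ either: there are
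contractible sets whose largest proper contractible subset has only about half
as many vertices (see Remark~\ref{rlim}).

In the work~\cite{KP} D.\,V.\,Karpov and A.\,V.\,Pastor described the 3-vertex
cutsets of a triconnected graph. Their central idea is to treat a family of
dependent cutsets as a single structure. In particular, dependent cutsets with
a common vertex form a {\it flower}, and a run of empty parts of a flower looks
like a piece of a wheel. A similar configuration arises from the long paths
mentioned above. When the set to which such a path is attached is contracted,
the path becomes a run of petals of a flower. A contractible set which enters
this run from its end can be adjusted one vertex at a time.

In this paper we prove that every triconnected graph with at least
$\lceil 3m/2\rceil+2$ vertices has a contractible set $W$ with
$$m\le |W|\le \lceil 3m/2\rceil .$$
Thus the factor $2$ in Karpov's theorem is replaced by $3/2$, both in the
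conclusion and in the condition on the number of vertices. The upper bound is
smaller than $2m-4$ for all $m\ge10$. We do not prove the conjecture of McCuaig
and Ota itself. Apart from Menger's theorem and elementary properties of
blocks, the proof is self-contained.

\section{Basic notations}

All graphs in the paper are finite and simple. Throughout, $G$ is a
triconnected graph and $v(G)=|V(G)|$. The subgraph induced on a set $X$ is
denoted by $G(X)$. A nonempty set $X$ is {\it connected} if $G(X)$ is connected.
We write $N(X)$ for the set of vertices outside $X$ which have a neighbor
in~$X$.

Connected components are regarded as vertex sets, and a path is often
identified with its vertex set. A biconnected graph has at least three
vertices, and a triconnected graph has at least four. The sign $\subset$ allows
equality.

\begin{defin}
1) Let $A\subset V(G)$. An {\it ear} of $A$ is a path $q_1\dots q_r$ in $G-A$,
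where $r\ge1$, such that $aq_1,a'q_r\in E(G)$ for some distinct $a,a'\in A$.

2) Let $W$ be a contractible set. A {\it $W$-thread} is a path
$x_0x_1\dots x_{t+1}$ in $G-W$, where $t\ge1$, such that each of the vertices
$x_1,\dots,x_t$ has degree $2$ in $G-W$. We call $x_1,\dots,x_t$ the
{\it inner vertices} of the thread, $x_0$ and $x_{t+1}$ its {\it ends}, and $t$
its {\it size}. The two ends are distinct.
\end{defin}

\begin{rem}\label{rstd}
The following standard facts will be used without further reference.

1) A connected set which is disjoint from $A$ and has two distinct neighbors in
$A$ contains an ear of $A$.

2) If $G(A)$ is biconnected or is a single edge, and $Q$ is an ear of $A$, then
$G(A\cup Q)$ is biconnected.

3) If $G(A)$ and $G(A')$ are biconnected and $|A\cap A'|\ge2$, then
$G(A\cup A')$ is biconnected.

4) If $D\ne\varnothing$ and $D\cup N(D)\ne V(G)$, then $|N(D)|\ge3$.
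\end{rem}

\begin{lem}\label{lcomp}
If $G(A)$ is biconnected, then every component of $G-A$ is contractible.
\end{lem}

\begin{proof}
Let $K$ be a component of $G-A$, and let $z\notin K$. Consider any component
$D\ne K$ of the graph $G-A-z$. We have $N(D)\subset A\cup\{z\}$, and
$D\cup N(D)$ is disjoint from $K$. Hence $|N(D)|\ge3$, and $D$ has a neighbor
in the connected set $A\setminus\{z\}$. Thus $G-K-z$ is connected for every
$z\notin K$.
\end{proof}

\subsection{Consecutive contractible sets}

The next lemma describes one step of a non-separating ear decomposition. It is
essentially known (see \cite{CM,S}, and also \cite{Kr,K}). We prove it in the
form we need.

\begin{lem}\label{lstep}
Let $Y\subsetneq Y'$ be connected sets, where $Y$ is contractible and $G-Y'$ is
biconnected or is a single edge. Suppose that there is no contractible set $Z$
with $Y\subsetneq Z\subsetneq Y'$. Put $K=Y'\setminus Y$. Then the following
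statements hold.

$1)$ Every vertex of $K$ has a neighbor in $Y$.

$2)$ If $|K|\ge2$, then $K$ is the set of inner vertices of a $Y$-thread.
\end{lem}

\begin{proof}
Put $A=V(G)\setminus Y'$ and $M=K\cap N(Y)$. Since $Y'$ is connected,
$M\ne\varnothing$. Let $Q\subset K$ be any ear of $A$. By Lemma~\ref{lcomp}, the
component of $G-(A\cup Q)$ which contains $Y$ is contractible. It is a proper
subset of $Y'$, so it equals $Y$. Therefore,
\begin{equation}\label{eear}
\text{every ear of $A$ contained in $K$ contains $M$.}
\end{equation}
Such an ear exists, because $G(A\cup K)=G-Y$ is biconnected and $|A|\ge2$. Fix
one, say $Q=q_1\dots q_r$ with $aq_1,a'q_r\in E(G)$, where $a,a'\in A$ are
distinct.

1) Suppose that $G(K\setminus M)$ has a component $D$. Then
$N(D)\subset A\cup M$, and hence $|N(D)|\ge3$. We shall find a connected subset
of $K$ which has two neighbors in $A$ and misses a vertex of $M$. This
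contradicts~(\ref{eear}). Consider three cases.

\q{a}. {\it $D$ has at least two neighbors in $A$.} Take the set $D$ itself.

\q{b}. {\it $D$ has exactly one neighbor $g\in A$.} Then $D$ has neighbors
$q_i,q_j\in M$ with $i<j$. If $g\ne a$, take $D\cup\{q_1,\dots,q_i\}$, which
misses $q_j$. If $g=a$, take $D\cup\{q_j,\dots,q_r\}$, which misses $q_i$.

\q{c}. {\it $D$ has no neighbor in $A$.} Then $D$ has neighbors
$q_i,q_j,q_k\in M$ with $i<j<k$. Take
$D\cup\{q_1,\dots,q_i\}\cup\{q_k,\dots,q_r\}$, which misses $q_j$.

Thus $K=M$.

2) By~(\ref{eear}) and item 1, every ear of $A$ contained in $K$ has vertex set
$K$. In particular, $r=|K|\ge2$. A chord of $Q$ would give a shorter ear. So
would any edge between $Q$ and $A$ other than $aq_1$ and $a'q_r$. Hence
$aq_1\dots q_ra'$ is a $Y$-thread.
\end{proof}

\section{Basic structures}

In this section we obtain two ways to pass from a contractible set to a smaller
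one. The first uses a thread and removes one vertex at a time. The second
applies to a set which induces a biconnected graph and removes at most about a
third of it.

\subsection{Threads and flowers}

Let $W$ be a contractible set. Denote by $G^*$ the simple graph obtained from
$G$ by contracting $W$ to a single vertex $w$. The graph $G^*$ is triconnected.
Indeed, $G^*-w=G-W$ is biconnected, and the deletion of two vertices other than
$w$ leaves a contraction of a connected graph.

\begin{defin}
A set $Y\subset V(G^*)$ is called {\it admissible} if it is contractible in
$G^*$ and $w\notin Y$.
\end{defin}

An admissible set need not be contractible in $G$, but it becomes contractible
after some vertices of $W$ are added.

\begin{lem}\label{llift}
To every admissible set $Y$ one can assign a contractible set $\widehat Y$ of
the graph $G$ so that the following statements hold.

$1)$ $Y\subset\widehat Y\subset Y\cup W$.

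$2)$ If $Z\subset Y$ are admissible, then $\widehat Z\subset\widehat Y$.
\end{lem}

\begin{proof}
Put $A=V(G)\setminus(Y\cup W)$. Since $G^*-Y$ is biconnected, the set $A$ is
connected and $|A|\ge2$. No single vertex $z$ separates two vertices of $A$ in
the connected graph $G-Y$. For $z\in W$ this holds because $A$ is connected.
For $z\in A$ it holds because $G^*-Y-z$ and $G(W)$ are connected. Hence $A$ lies
in one block of $G-Y$. An edge of $G(A)$ lies on a cycle of $G^*-Y$, and
therefore on a cycle of $G-Y$. So this block is biconnected.

Denote its vertex set by $B(Y)$, and let $\widehat Y$ be the component of
$G-B(Y)$ which contains $Y$. This set is contractible by Lemma~\ref{lcomp}, and
item 1 is clear.

Let $Z\subset Y$ be admissible. The sets $B(Y)$ and $B(Z)$ both induce
biconnected subgraphs of $G-Z$, and both contain $A$. Since $B(Z)$ is a block of
$G-Z$, we have $B(Y)\subset B(Z)$. Thus $\widehat Z$ is a connected set which is
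disjoint from $B(Y)$ and meets $Y$. This proves item 2.
\end{proof}

Now let $x_0x_1\dots x_{t+1}$ be a $W$-thread with $t\ge3$. All degrees in $G^*$
are at least $3$. Hence for $1\le i\le t$ the neighbors of $x_i$ in $G^*$ are
exactly $x_{i-1}$, $x_{i+1}$ and $w$. Put $X_j=\{x_1,\dots,x_j\}$ and
$X_0=\varnothing$.

\begin{rem}
In the terminology of~\cite[Section~2.1]{KP}, the cutsets
$\{w,x_{i-1},x_{i+1}\}$ generate a flower in $G^*$ with center $w$ and petals
$x_0,\dots,x_{t+1}$. The parts $\{w,x_i,x_{i+1}\}$ of this flower are empty.
Only the adjacencies listed above are needed in what follows.
\end{rem}

\begin{lem}\label{lflower}
$1)$ The sets $X_1,\dots,X_{t-1}$ are admissible.

$2)$ Let $Y$ be a connected set of $G^*$ such that $X_{t-1}\subsetneq Y$ and
$w,x_t\notin Y$. Let $G^*-Y$ be biconnected or be the single edge $wx_t$. Then
$x_0\in Y$, and the set $(Y\setminus X_{t-1})\cup X_j$ is admissible for every
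$j\in\{0,\dots,t-2\}$.
\end{lem}

\begin{proof}
1) The set $X_1$ is admissible because $G^*$ is triconnected. Let
$2\le j\le t-1$, and let $G^*-X_{j-1}$ be biconnected. This graph has more than
three vertices. In it, $x_j$ has just two neighbors, $w$ and $x_{j+1}$, and they
are adjacent. Hence the deletion of $x_j$ preserves biconnectivity.

2) The only neighbors of $X_{t-1}$ in $G^*$ are $x_0$, $x_t$ and $w$. Therefore
$x_0\in Y$, and the path $x_1\dots x_{t-1}$ is joined to the rest of $Y$ only by
the edge $x_0x_1$. So all the sets in question are connected.

The complement of $(Y\setminus X_{t-1})\cup X_j$ is obtained from the complement
of $Y$ by adding $x_{t-1},x_{t-2},\dots,x_{j+1}$ in this order. When $x_i$ is
added, its neighbors $w$ and $x_{i+1}$ are already present, so $x_i$ is an ear.
Hence the resulting graph is biconnected.
\end{proof}

\subsection{Paths between three vertices}

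\begin{lem}\label{lthree}
Let $u_1,u_2,u_3$ be distinct vertices of a biconnected graph $F$. Then two of
them are joined by a path $Q$ such that $F-Q$ has a component with at least
$(2v(F)-4)/3$ vertices.
\end{lem}

\begin{proof}
Take a cycle $C$ through $u_1$ and $u_2$. If $u_3\notin C$, take two paths from
$u_3$ to $C$ which share only $u_3$ and meet $C$ only in their ends $p\ne q$. If
$p$ and $q$ lie on the same arc of $C$ between $u_1$ and $u_2$ (ends included),
we obtain a cycle through all three vertices. Otherwise we obtain three
internally disjoint paths between $p$ and $q$, each having one of $u_1,u_2,u_3$
as an inner vertex. Denote by $T$ the resulting cycle or union of three paths.

We define a family $\mathcal Q$ of paths of $T$. If $T$ is a cycle,
$\mathcal Q$ consists of the three arcs into which $u_1,u_2,u_3$ divide $T$. In
the other case $\mathcal Q$ consists of six paths. For each pair $i<j$ we take
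the path from $u_i$ to $u_j$ which passes through $p$ and avoids $q$, and the
one which passes through $q$ and avoids $p$.

For every $Q\in\mathcal Q$ the graph $T-Q$ is nonempty and connected. Let $R(Q)$
be the set of vertices of $F$ outside the component of $F-Q$ which contains
$T-Q$. Then $R(Q)$ consists of $Q$ and of those components of $F-V(T)$ all of
whose neighbors lie on $Q$. Each component of $F-V(T)$ has at least two
neighbors in $T$. Consider the two cases.

\q1. {\it $T$ is a cycle.} Each $u_i$ lies on two paths of $\mathcal Q$, and
every other vertex of $T$ lies on one. Two distinct vertices of $T$ lie together
on at most one path. So each vertex outside $T$ belongs to at most one set
$R(Q)$, and
$$\sum_{Q\in\mathcal Q}|R(Q)|\le v(F)+3.$$

\q2. {\it $T$ is a union of three paths.} Each $u_i$ lies on four paths of
$\mathcal Q$, each of $p,q$ lies on three, and every other vertex of $T$ lies on
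two. Two distinct vertices of $T$ lie together on at most two paths. Indeed, the
pairs $\{u_i,u_j\}$, $\{u_i,p\}$ and $\{u_i,q\}$ lie on exactly two, and the
pair $\{p,q\}$ lies on none. So each vertex outside $T$ belongs to at most two
sets $R(Q)$, and
$$\sum_{Q\in\mathcal Q}|R(Q)|\le 2v(F)+8.$$

In both cases $|R(Q)|\le (v(F)+4)/3$ for some $Q\in\mathcal Q$.
\end{proof}

\begin{cor}\label{cthree}
$1)$ The graph $G$ has a contractible set with at least $(2v(G)-6)/3$ vertices.

$2)$ If $U$ is contractible and $G(U)$ is biconnected, then $U$ has a proper
contractible subset with at least $(2|U|-4)/3$ vertices.
\end{cor}

\begin{proof}
1) Apply Lemma~\ref{lthree} to the graph $G-z$ and three neighbors of a vertex
$z$. The resulting path $Q$ forms a cycle together with $z$. By
Lemma~\ref{lcomp}, all components of $G-z-Q$ are contractible.

2) Both $U$ and $A=V(G)\setminus U$ have at least three vertices. By Menger's
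theorem there are three disjoint edges between them. Apply Lemma~\ref{lthree} to
$G(U)$ and the ends of these edges in $U$. The resulting path $Q$ is an ear of
$A$. By Lemma~\ref{lcomp}, all components of $G(U)-Q$ are contractible.
\end{proof}

\section{Gaps between the sizes of contractible sets}

Fix an integer $m\ge1$ and put $d=\lceil m/2\rceil+1$. Note that $d\ge2$ and
$2d\ge m+2$. In Lemmas~\ref{lstart} and~\ref{lgrow} we assume that
\begin{equation}\label{egap}
\begin{gathered}
v(G)\ge m+d+1,\\
\text{no contractible set $W$ of $G$ satisfies $m\le|W|\le m+d-1$.}
\end{gathered}
\end{equation}

\begin{defin}
A contractible set $W$ of $G$ is called {\it small} if $|W|\le m-1$,
{\it large} if $|W|\ge m+d$, and {\it light} if $|W|\le d-2$.
\end{defin}

By~(\ref{egap}), every contractible set is small or large. We shall show that
some light set has a long thread, and that any such thread leads to a longer
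one.

\subsection{A long thread of a light set}

\begin{lem}\label{lstart}
There exist a light set $W$ and a $W$-thread of size at least $d+1$.
\end{lem}

\begin{proof}
Note that
\begin{equation}\label{ecount}
\frac{2(m+d)-4}{3}\ge\frac{3m-2}{3}>m-1.
\end{equation}
By item 1 of Corollary~\ref{cthree}, together with (\ref{egap}) and
(\ref{ecount}), the graph $G$ has a contractible set which is not small. Hence a
large set exists. Let $U$ be a large set, minimal with respect to inclusion, and
put $A=V(G)\setminus U$.

All proper contractible subsets of $U$ are small. By item 2 of
Corollary~\ref{cthree} and~(\ref{ecount}), the graph $G(U)$ is not biconnected.
Since $|U|\ge3$, it has two end blocks, with vertex sets $B_1$ and $B_2$. Let
$z_i$ be the cutpoint of $G(U)$ in $B_i$ (possibly $z_1=z_2$), and put
$D_i=B_i\setminus\{z_i\}$. The sets $D_1$ and $D_2$ are connected and disjoint,
and there are no edges between them. The sets $U\setminus D_1$, $U\setminus D_2$
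and $U\setminus(D_1\cup D_2)$ are connected as well.

Let $i\in\{1,2\}$. Since $N(D_i)\subset A\cup\{z_i\}$, the set $D_i$ has at
least two neighbors in $A$. So it contains an ear $Q_i$ of $A$. By
Lemma~\ref{lcomp}, the component of $G(U)-Q_i$ which contains $U\setminus D_i$
is contractible. Hence we may choose a maximal contractible set $Y_i$ with
$$U\setminus D_i\subset Y_i\subsetneq U.$$
Put $K_i=U\setminus Y_i\subset D_i$. The set $Y_i$ is small, so $|K_i|\ge d+1$.
By Lemma~\ref{lstep}, $K_i$ is the set of inner vertices of a $Y_i$-thread.

We claim that $W=U\setminus(K_1\cup K_2)$ is as required. The graphs
$G(A\cup K_1)$ and $G(A\cup K_2)$ are biconnected, and therefore $G-W$ is
biconnected. The set $Y_i$ is connected, and every path of $G(U)$ which leaves
$B_i$ passes through $z_i$. Hence $B_i\setminus K_i$ is connected. The set $W$
is the union of $B_1\setminus K_1$, $B_2\setminus K_2$ and the connected set
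$U\setminus(D_1\cup D_2)$, which contains $z_1$ and $z_2$. Thus $W$ is
connected, and so it is contractible.

There are no edges between $K_1$ and $K_2$. So the vertices of $K_1$ still have
degree $2$ in $G-W$, and they are the inner vertices of a $W$-thread. Finally,
$$|W|=|Y_2|-|K_1|\le(m-1)-(d+1)\le d-2.$$
\end{proof}

\subsection{Passing to a longer thread}

\begin{lem}\label{lgrow}
Let $W$ be a light set which has a $W$-thread of size $t\ge d+1$. Then there
exist a light set $S$ and an $S$-thread of size at least $t+1$.
\end{lem}

\begin{proof}
Let $x_0\dots x_{t+1}$ be the given thread. We use the notations $G^*$, $w$,
$X_j$ and $\widehat Y$ of Section~2.1. Put $d'=d-|W|$, so that $d'\ge2$. We
divide the proof into four steps.

\q1. {\it The gap in $G^*$.}
Let $Y$ be an admissible set with $|Y|\le m+d'-1$. By Lemma~\ref{llift} we have
$|\widehat Y|\le m+d-1$, so $\widehat Y$ is small. Thus every admissible set $Y$
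satisfies one of the two conditions
\begin{equation}\label{estar}
|Y|\le|\widehat Y|\le m-1\qquad\text{or}\qquad |Y|\ge m+d'.
\end{equation}
In particular, no admissible set has exactly $m$ vertices. By item 1 of
Lemma~\ref{lflower}, the numbers $1,\dots,t-1$ are sizes of admissible sets.
Hence $t-1\le m-1$.

\q2. {\it Growing a set from the end of the thread.}
Consider the admissible sets which contain $X_{t-1}$, do not contain $x_t$, and
have at most $m-1$ vertices. The set $X_{t-1}$ is one of them. Let $Y$ be a
maximal one.

If some admissible set not containing $x_t$ properly contains $Y$, let $Y'$ be a
minimal such set. Then $|Y'|\ge m$ by the choice of $Y$, and so $|Y'|\ge m+d'$
by~(\ref{estar}).

Otherwise put $Y'=V(G^*)\setminus\{w,x_t\}$. This set is connected, its
complement is the edge $wx_t$, and
$$|Y'|=v(G)-|W|-1\ge m+d'.$$

In both cases $Y$ and $Y'$ satisfy the conditions of Lemma~\ref{lstep} in the
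graph $G^*$. Put $K=Y'\setminus Y$.

\q3. {\it The set $K$ is long.}
Apply item 2 of Lemma~\ref{lflower} to $Y'$. We obtain admissible sets of sizes
$$|Y'|-1,\ |Y'|-2,\ \dots,\ |Y'|-(t-1).$$
The first of these consecutive integers is greater than $m$, and none of them
equals $m$. Hence the last one is greater than $m$ too, and by~(\ref{estar}) it
is at least $m+d'$. Therefore
$$|K|=|Y'|-|Y|\ge(m+d'+t-1)-(m-1)=t+d'\ge t+2.$$
By Lemma~\ref{lstep}, $K$ is the set of inner vertices of a $Y$-thread $P$ of
the graph $G^*$, and every vertex of $K$ has a neighbor in $Y$.

\q4. {\it Returning to $G$.}
The only vertex of $K$ which could be adjacent to $X_{t-1}$ is $x_0$. Since
$|K|\ge2$, it follows that $Y\ne X_{t-1}$. By item 2 of Lemma~\ref{lflower},
$x_0\in Y$ and the set $Z=Y\setminus X_{t-1}$ is admissible. In particular, no
vertex of $K$ is adjacent to $X_{t-1}$.

Put $S=\widehat Z$. By Lemma~\ref{llift} we have $S\subset\widehat Y$ and
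$Z\subset S\subset Z\cup W$. Thus $S\subset\widehat Y\setminus X_{t-1}$. The set
$\widehat Y$ is small by~(\ref{estar}), and so
$$|S|\le(m-1)-(t-1)\le m-d-1\le d-2.$$
Hence $S$ is light.

The vertex $w$ does not belong to $K$, and the two ends of $P$ are distinct. If
one of the ends is $w$, delete it from $P$. Otherwise leave $P$ unchanged. We
obtain a path $P'$ of the graph $G-(Y\cup W)$, and hence of $G-S$, with at least
$|K|-1\ge t+1$ inner vertices.

Let $y$ be an inner vertex of $P'$. Its only neighbors in $G^*-Y$ are its two
neighbors on $P'$. So $y$ has no neighbor in $W$. It has no neighbor in
$X_{t-1}$ either. Therefore all remaining neighbors of $y$ in $G$ lie in
$Z\subset S$, and $y$ has degree $2$ in $G-S$. Thus $P'$ is an $S$-thread.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{tmain}
Let $m\ge1$ be an integer, and let $G$ be a triconnected graph with
$v(G)\ge\lceil3m/2\rceil+2$. Then $G$ has a contractible set $W$ such that
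$$m\le|W|\le\lceil3m/2\rceil.$$
\end{thm}

\begin{proof}
Suppose that there is no such set. Since $m+d-1=\lceil3m/2\rceil$,
assumption~(\ref{egap}) holds. Among all light sets $W$ and all $W$-threads
choose a thread of the largest size $t$. By Lemma~\ref{lstart} the choice is
possible and $t\ge d+1$. Then Lemma~\ref{lgrow} gives a light set with a thread
of size at least $t+1$, a contradiction.
\end{proof}

\begin{rem}\label{rlim}
1) The set given by Theorem~\ref{tmain} cannot always be found inside a
prescribed large contractible set. Take a triangle $abc$ and two paths between
$a$ and $b$ whose sets of inner vertices $P_1$, $P_2$ are disjoint and have $t$
new vertices each. Add a vertex $z$ adjacent to $c$ and to all of $P_1\cup P_2$.
The resulting graph is triconnected, and $U=\{z\}\cup P_1\cup P_2$ is a
contractible set of $2t+1$ vertices.

A contractible subset of $U$ which avoids $z$ lies in one of $P_1,P_2$. One
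which contains $z$ contains each $P_i$ entirely or not at all. So every proper
contractible subset of $U$ has at most $t+1$ vertices. This is why
Lemma~\ref{lgrow} starts a new set at the end of a thread.

2) The factor $3/2$ enters the proof twice. It comes from the coefficient $2/3$
in Lemma~\ref{lthree}, which is sharp for three equally spaced vertices of a
cycle. It is also needed to keep the sets $W$ and $S$ light. If the conjecture
of McCuaig and Ota is true, then for large graphs the factor can be replaced
by~$1$.
\end{rem}

\end{document}
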